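# Energy concentration and non-existence of global solutions for energy-reaction-diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the standard equations for diffusing and reacting species in a heat-conducting medium need not have a global solution. The model consists of Fick's and Fourier's laws with constant coefficients, coupled to reversible, mass-conserving reactions in detailed balance with smooth rate coefficients. In every dimension $d\ge2$ we construct a smooth positive solution that gathers a fixed amount of energy in a shrinking ball. The ball travels an infinite distance in finite time, and the energy density has no distributional limit at the final time. Up to that time the solution is unique among renormalised solutions with a weakly formulated energy balance. Hence no such solution is global, in contrast with the isothermal theory.

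## 1. Introduction

The state of a reacting mixture in a heat-conducting medium is described by $z=(u,c)$, where $u$ is the internal energy density and $c=(c_1,\dots,c_n)$ is the vector of concentrations. For a dilute ideal mixture at rest with constant material coefficients, the balance laws form the *energy-reaction-diffusion system* (ERDS)

$$
\begin{aligned}
\partial_t u&=\operatorname{div}(\kappa\nabla\theta+\theta\nabla B),\\
\partial_t c_i&=a_i\Delta c_i+R_i(z),\qquad i=1,\dots,n,
\end{aligned}\tag{1.1}
$$

posed in a bounded domain $\Omega\subset\mathbb R^d$ with no-flux boundary conditions. Here $\kappa>0$ is the heat conductivity, and $a_i>0$ and $b_i>0$ are the diffusivity and the heat capacity of species $i$. The temperature $\theta$ and the function $B$ are given by

$$
u=\Gamma\theta,\qquad \Gamma=1+\sum_i b_ic_i,\qquad B=\sum_i a_ib_ic_i .
$$

The energy flux $J_0=-\kappa\nabla\theta-\theta\nabla B$ is the sum of Fourier's heat flux and the heat carried by the diffusing molecules; see [1, 7].

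At constant temperature, the second law of thermodynamics suffices for global solvability. Fischer [3] constructed global renormalised solutions for arbitrary entropy-dissipating reactions. It is natural to ask whether this remains true when the energy balance is included. We prove that it does not.

### 1.1. Thermodynamic modelling

System (1.1) has the Onsager structure of [12, 13, 9]. With $\lambda(r)=r\log r-r+1$, its convex entropy density is

$$
h(z)=\sum_i\lambda(c_i)-\Gamma(1+\log\theta),\qquad D_0h=-\frac1\theta,\qquad D_ih=\log\frac{c_i}{\theta^{b_i}} .
$$

The system reads $\partial_tz=\operatorname{div}(\mathbb M(z)\nabla Dh(z))+(0,R(z))$, with the symmetric positive definite mobility

$$
\mathbb M=\kappa\theta^2\,e_0\otimes e_0+\sum_i a_ic_i\,(e_i+b_i\theta e_0)\otimes(e_i+b_i\theta e_0).
$$

We consider finitely many reversible reactions $\alpha^\nu\rightleftharpoons\beta^\nu$ in detailed balance:

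$$
R(z)=\sum_\nu k_\nu(z)\,F_\nu(z)\,(\beta^\nu-\alpha^\nu),\qquad F_\nu=\theta^{p_\nu}c^{\alpha^\nu}-\theta^{q_\nu}c^{\beta^\nu}. \tag{1.2}
$$

Here $k_\nu\ge0$ and $q_\nu-p_\nu=b\cdot(\alpha^\nu-\beta^\nu)$. Since $F_\nu$ has the sign of $(\alpha^\nu-\beta^\nu)\cdot D_ch$, we have $R\cdot D_ch\le0$ for all states. Smooth solutions therefore conserve $\int u$ and satisfy

$$
\frac{d}{dt}\int_\Omega h(z)+\int_\Omega\mathscr P\le0,\qquad \mathscr P=\kappa|\nabla\log\theta|^2+4\sum_ia_i|\nabla\sqrt{c_i}|^2 . \tag{1.3}
$$

Their temperature solves

$$
\Gamma\partial_t\theta=\kappa\Delta\theta+\nabla B\cdot\nabla\theta-(b\cdot R)\,\theta . \tag{1.4}
$$

### 1.2. Motivation and strategy

The isothermal existence theorem of [3] was followed by weak-strong uniqueness [4] and, recently, by a theory with interfaces [10].

For non-isothermal systems, Fischer, Hopf, Kniely and Mielke [5] obtained global solutions when the mobility is chosen so that the energy solves $\partial_tu=\operatorname{div}(a(z)\nabla u)$. Hopf [9] proved weak-strong uniqueness for these and somewhat more general models. Both papers rely on an $L^2$ estimate for $u$ that comes from the special mobility and not from thermodynamics. Hopf [9, Section 1.2] doubts that the entropy estimate alone can support an existence theory when the thermal entropy grows slowly. Existence results for heat-conducting mixtures such as [2, 8] obtain additional estimates from a conductivity that grows with the temperature.

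Our result confirms this doubt for Fick's and Fourier's laws with constant coefficients. The solution we construct has bounded energy, bounded entropy and finite entropy production. Nevertheless its energy flux is not integrable, and its energy density has no limit at the final time. A weak-strong uniqueness theorem then rules out every other solution with the same data.

The closest earlier counterexamples are those of Pierre and Schmitt [14, 15] for reaction-diffusion systems with mass control, and of Stará and John [16] for quasilinear systems. They concern the loss of regularity, whereas we are concerned with the loss of existence. We use two ideas from these works. The first is to prescribe a solution and then read off the nonlinearity. The second is the Pierre–Schmitt mechanism by which two unequal diffusivities produce unbounded concentrations; Lemma 3.1 is a variant of it.

### 1.3. Technique

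The construction is a chemical heat pump. Write $s=T-t$ for the time remaining.

*The reservoir.* Two species with different diffusivities grow like $s^{-\gamma}$ near the hyperplane $\{x_1=0\}$. The dimerisation of one of them then has an affinity of order $\log(1/s)$, which can drive other reactions uphill.

*The well.* Heat is advected with velocity $-\nabla B/\Gamma$. We convert a reservoir species into an isomer of smaller heat capacity in a ball of radius $s^3$. This creates a well in $B$ of depth of order $\log(1/s)$. The well traps heat with a leak that is integrable in time, and it can be dragged along the hyperplane at speed $1/s$.

*The second law.* Changing the heat capacity at temperature $\theta$ costs an amount of entropy of order $|\log\theta|$. Harnack's inequality gives $|\log\theta|\lesssim\log(1/s)$ in the well. A fixed number of dimerisations therefore pays for each conversion, and only a small part of the reservoir is consumed.

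Auxiliary species record $t$ and $x$ and make the system autonomous.

### 1.4. Outline

Section 2 contains the main results. The solution is constructed in Section 3. Weak-strong uniqueness is proved in Section 4 and non-existence in Section 5. The appendix relates our solution concept to that of [9].

### 1.5. Notations

The domain $\Omega$ will be a cube. A function on $\overline\Omega$ is called *smooth* if its extension to $\mathbb R^d$ by even reflection across the faces is smooth. Such functions satisfy the no-flux condition, and linear parabolic theory [11] is applied to their periodic extensions. We write $A\lesssim A'$ if $A\le CA'$ for a constant $C$, and $A\sim A'$ if also $A'\lesssim A$.

## 2. Main results

### 2.1. Assumptions

**(A1)** $d\ge2$, $\Omega=(-\frac\pi2,\frac\pi2)^d$, and $\kappa>0$ is arbitrary.

**(A2)** There are $n=d+6$ species $A_1,\dots,A_n$, with the following diffusivities, heat capacities and molecular masses. The number $a_2>1$ is arbitrary.

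| | $A_1$ | $A_2$ | $A_3$ | $A_4$ | $A_i$, $i\ge5$ |
|---|---|---|---|---|---|
| $a_i$ | 1 | $a_2$ | 1 | 1 | 1 |
| $b_i$ | 2 | 2 | 1 | 4 | 1 |
| $\mathfrak m_i$ | 1 | 1 | 1 | 2 | 1 |

**(A3)** For integers $M,N\ge1$, the reactions in (1.2) are

$$
\begin{aligned}
(M+2)A_1&\rightleftharpoons MA_2+A_4, & F_1&=c_1^{M+2}-c_2^Mc_4,\\
2A_1+MA_2&\rightleftharpoons MA_1+A_4, & F_2&=c_1^2c_2^M-c_1^Mc_4,\\
(2N+1)A_1&\rightleftharpoons A_3+NA_4, & F_3&=c_1^{2N+1}-\theta c_3c_4^N,\\
2NA_1+A_3&\rightleftharpoons A_1+NA_4, & F_4&=\theta c_1^{2N}c_3-c_1c_4^N,\\
A_5&\rightleftharpoons A_6, & F_5&=c_5-c_6 .
\end{aligned}
$$

All of them conserve mass, so $\mathfrak m\cdot R=0$. We call $R$ *admissible* if it has this form, if $0\le k_\nu\in C^\infty([0,\infty)^{1+n})$, and if $|R(z)|\lesssim(1+|c|)^p$ for some $p$.

### 2.2. Definitions and results

We use a very permissive notion of solution. In particular, no entropy inequality is required.

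**Definition 2.1 (Generalised solution).** Let $T_1<\infty$. A function $z=(u,c)$ with non-negative components in $L^\infty(0,T_1;L^1(\Omega))$ is a *generalised solution* on $[0,T_1)$ with data $(u^{\rm in},c^{\rm in})$ if the following conditions hold for all smooth $\varphi$ with compact support in $[0,T_1)\times\overline\Omega$.

(a) $\sqrt{c_i}\in L^2(0,T_1;H^1(\Omega))$, and for all $\xi\in C_c^\infty([0,\infty)^n)$,

$$
\int\xi(c^{\rm in})\varphi(0)+\iint\Big(\xi(c)\partial_t\varphi-\sum_ia_i\nabla c_i\cdot\nabla\big(D_i\xi(c)\varphi\big)+D\xi(c)\cdot R(z)\,\varphi\Big)=0 .
$$

(b) $\theta\nabla B\in L^1((0,T_1)\times\Omega)$, and

$$
\int u^{\rm in}\varphi(0)+\iint\big(u\,\partial_t\varphi+\kappa\theta\Delta\varphi-\theta\nabla B\cdot\nabla\varphi\big)=0 .
$$

Our first theorem says that a point mass of energy can be formed and steered along a prescribed path.

**Theorem 2.2 (Concentration and weak-strong uniqueness).** *Assume (A1) and (A2). Let $X:(0,1]\to\{x\in\mathbb R^d:x_1=0,\ |x|\le1\}$ be a smooth path with $|X'(s)|\le1/s$. Then there exist an admissible reaction term $R$, smooth positive concentrations $c^{\rm in}$, and numbers $T,m>0$ with the following properties, for every smooth initial temperature with $\frac12\le\theta^{\rm in}\le2$.*

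*(i) System (1.1) has a smooth positive solution $z$ on $[0,T)\times\overline\Omega$ with these data, and*

$$
\int_{|x-X(T-t)|\le(T-t)^3}u(t,x)\,dx\ge m\qquad\text{for all }t\in[0,T). \tag{2.1}
$$

*(ii) If $T_1<T$, every generalised solution on $[0,T_1)$ with these data coincides with $z$.*

For the next statement, a *dissipative renormalised solution* is understood as in [9, Section 2.2]. It satisfies the renormalised formulation for truncations $\xi(u,c)$, the entropy inequality, and the weak energy equation with $J_0$ integrable on bounded time intervals. The $L^2$ energy inequality of [9] has no counterpart for (1.1) and is not imposed.

**Theorem 2.3 (Non-existence).** *In Theorem 2.2, take $X(s)=(0,\sin\log\frac1s,0,\dots,0)$. Then $u(t)$ has no limit in $\mathcal D'(\Omega)$ as $t\uparrow T$, and neither $J_0$ nor $\theta\nabla B$ belongs to $L^1((0,T)\times\Omega)$.*

*For these smooth positive data, (1.1) has no generalised solution on $[0,T_1)$ with $T_1\ge T$, and no global dissipative renormalised solution.*

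Since $h\ge-u$, inequality (1.3) shows that this solution has bounded entropy and that $\mathscr P\in L^1((0,T)\times\Omega)$. Allowing $u$ to become a measure at time $T$ does not help, because there is no limit measure.

### 2.3. Scope of the results

**Remark 2.4.** Two features of (A2) and (A3) are necessary.

First, the diffusivities must differ, although they may be arbitrarily close. If $a_2=1$, then $\mathfrak m\cdot c$ solves the heat equation. Hence $c$ and any admissible $R$ are bounded, (1.4) bounds $|\log\theta|$ on finite time intervals, and smooth solutions are global.

Second, some reaction must change the heat capacity. If $b\cdot R=0$, then $\theta$ obeys the maximum principle by (1.4).

**Remark 2.5.** The rate coefficients $k_\nu$ are constructed functions of the state. Such reactions satisfy the structural hypotheses on $R$ in [3, 5, 9]. We do not settle the case of constant rate coefficients, the case $d=1$, or conductivities that grow with the temperature.

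## 3. Construction of the solution

We write $s=T-t$ and choose the parameters in the order $\gamma,M,K,N,T$. After Lemma 3.1, implicit constants may depend on $d,\kappa,a_2,\g_{}$-independent data and on $\gamma,M,K$. They never depend on $N$, $T$, $X$ or $\theta^{\rm in}$. The time $T$ is decreased finitely many times.

### 3.1. The reservoir

For $\gamma\in(0,\frac14]$, $K\ge1$ and $0<s\le1$, set

$$
\zeta_j=\sin x_j,\qquad \rho=s+\tfrac18\zeta_1^2,\qquad \Pi=K+\rho^{-\gamma},\qquad g=\tfrac1{16}(\partial_t-\Delta)\rho^{-\gamma}.
$$

We have $|\partial_1\rho|^2\le\rho/2$ and $|\partial_1^2\rho|\le\frac14$. Therefore

$$
16g=\gamma\rho^{-\gamma-1}\Big(1+\partial_1^2\rho-(1+\gamma)\frac{|\partial_1\rho|^2}{\rho}\Big)\ge\frac\gamma8\,\rho^{-\gamma-1}. \tag{3.1}
$$

**Lemma 3.1.** *There are $\gamma\in(0,\frac14]$ and $M\in\mathbb N$, depending only on $a_2$, such that for all large $K$ there exist smooth functions $f_1,f_2$ of $(s,\zeta_1)$ satisfying*

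$$
\tfrac12\Pi\le f_i\le2\Pi,\qquad|\nabla f_i|\lesssim s^{-1},\qquad\partial_t(f_1+f_2)=\Delta(f_1+a_2f_2).
$$

*Moreover, $S_2:=(\partial_t-a_2\Delta)f_2$ satisfies $|S_2|\le\frac12Mg$.*

*Proof.* Let $\bar a=\frac12(1+a_2)$ and $Z=(\zeta_1^2-2\bar as)\rho^{-\gamma}$. Define $f_1,f_2$ by

$$
f_1+f_2=2K+\Delta Z,\qquad f_1+a_2f_2=2\bar aK+\partial_tZ .
$$

The asserted identity is then immediate. Since $\partial_1^2\zeta_1^2=2-4\zeta_1^2$ and $\zeta_1^2\rho^{-\gamma}\le16$, we have

$$
\Delta Z=\big(2+O(\gamma)\big)\rho^{-\gamma}+O(1),\qquad\partial_tZ=\big(2\bar a+O(\gamma)\big)\rho^{-\gamma},
$$

with constants depending only on $a_2$. Solving the linear system gives $f_i=K+(1+O(\gamma))\rho^{-\gamma}+O(1)$. This yields the two-sided bound if $\gamma$ is small and $K$ is large.

Finally, $|\partial_t^j\partial_1^kZ|\lesssim\rho^{1-\gamma-j-k/2}$. Hence $|\nabla f_i|\lesssim\rho^{-\gamma-1/2}\le s^{-1}$ and $|S_2|\lesssim\rho^{-\gamma-1}$, uniformly in $K$. The choice of $M$ follows from (3.1). ∎

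We fix such a $K$ with $K\ge32\cdot8^M$.

### 3.2. The well

Set

$$
r=s^3,\qquad\ell=(3d+7)\log\tfrac1s,\qquad y=x-X(s),\qquad q=|y|^2/r^2 .
$$

Choose a smooth $\psi\ge0$ with $\psi(q)=2-q$ for $q\le1$ and $\psi(q)=0$ for $q\ge2$. Define

$$
w=2\kappa\ell\,\psi(q),\qquad S_3=(\partial_t-\Delta)w .
$$

We call the ball $\{|y|\le2r\}$ the *well*. For small $T$, the ball $\{|y|\le10r\}$ lies in $\Omega$, and on it

$$
s\le\rho\le2s,\qquad\Pi\sim s^{-\gamma},\qquad|\partial_tq|\lesssim\frac1{rs}. \tag{3.2}
$$

Consequently, for small $T$,

$$
0\le w\le\frac\Pi{16},\qquad|\nabla w|\lesssim\frac\ell r,\qquad|S_3|\lesssim\frac\ell{r^2}. \tag{3.3}
$$

The species that record time and position are

$$
c_5=1+\tfrac12e^{-2t},\qquad c_6=1-\tfrac12e^{-2t},\qquad c_{6+j}=2+e^{-t}\zeta_j\quad(j=1,\dots,d). \tag{3.4}
$$

They solve their equations with $k_5\equiv1$, and their sum $\Sigma$ solves the heat equation.

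We now define

$$
\Gamma=2(f_1+f_2)+\Sigma-w,\qquad B=2(f_1+a_2f_2)+\Sigma-1-w . \tag{3.5}
$$

These will turn out to be the functions $\Gamma$ and $B$ associated with our concentrations. They satisfy

$$
1\le\Gamma\sim\Pi,\qquad|\nabla(B+w)|\lesssim s^{-1},\qquad\Delta B-\partial_t\Gamma=S_3 . \tag{3.6}
$$

Let $\theta$ be the solution of the linear problem

$$
\Gamma\partial_t\theta=\kappa\Delta\theta+\nabla B\cdot\nabla\theta+S_3\theta,\qquad\theta(0)=\theta^{\rm in}. \tag{3.7}
$$

It is smooth and positive on $[0,T)\times\overline\Omega$. By (3.6), the function $u=\Gamma\theta$ solves the energy equation in (1.1). Since $\rho^{-\gamma}\lesssim|x_1|^{-1/2}$,

$$
\int_\Omega\theta(t)\le\int_\Omega u(t)=\int_\Omega u(0)\lesssim1 . \tag{3.8}
$$

### 3.3. Concentration of energy

**Lemma 3.2.** *For small $T$, estimate (2.1) holds with a number $m\gtrsim T^{3d}$.*

*Proof.* Let $E=\exp(\ell(q-1))$ and $\mathcal L=\Gamma\partial_t+\kappa\Delta-\nabla B\cdot\nabla$. On $\{q\le1\}$ we have

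$$
\nabla E=\frac{2\ell y}{r^2}E,\qquad\Delta E=\frac{2d\ell+4\ell^2q}{r^2}E,\qquad\nabla B=\frac{4\kappa\ell y}{r^2}+O(s^{-1}).
$$

By (3.2), we also have $|\Gamma\partial_tE|\lesssim\ell s^{-\gamma-1}r^{-1}E$. Since $r=s^3$, it follows that

$$
\mathcal LE=\frac{\kappa\ell E}{r^2}\big(2d-4\ell q+O(s)\big).
$$

For small $T$, the right-hand side can be positive only where $\ell q\le d$. There $E\le e^ds^{3d+7}$. Hence $\mathcal LE\le Cs^{3d}$ on $\{q\le1\}$.

Test the energy equation with $\varphi=(1-E)_+$, which is supported in $\{q\le1\}$. Integrating by parts and using (3.8), we obtain

$$
\frac d{dt}\int_\Omega u\varphi=-\int_{q<1}\theta\,\mathcal LE+\kappa\int_{q=1}\theta\,|\nabla E|\,d\mathcal H^{d-1}\ge-Cs^{3d}.
$$

At $t=0$ we have $u\ge\frac12$, and $\varphi\ge\frac12$ on $\{q\le\frac12\}$. Thus $\int u\varphi\gtrsim T^{3d}$ initially, while the total loss on $[0,T)$ is at most $CT^{3d+1}$. Since $\varphi\le1$, the claim follows. ∎

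### 3.4. The temperature in the well

**Lemma 3.3.** *There is a constant $\Lambda$ such that, for all small $T$,*

$$
|\log\theta|\le\Lambda\log\tfrac1s\qquad\text{in the well}.
$$

*Proof.* Fix $t_0\in[0,T)$, and let $s_0,r_0,\ell_0,X_0$ denote the values of $s,r,\ell,X$ at that time. Set $\tau=s_0^{-\gamma}r_0^2/\ell_0$, so that $\tau\ll s_0r_0$.

For $|t-t_0|\le\tau$, the ratios $s/s_0$, $r/r_0$ and $\ell/\ell_0$ are close to one, and $|X-X_0|\le r_0/2$. By (3.2), (3.3) and (3.6), for these times and for $|x-X_0|\le4r_0$,

$$
\Gamma\sim s_0^{-\gamma},\qquad|\nabla B|\lesssim\ell_0/r_0,\qquad|S_3|\lesssim\ell_0/r_0^2 . \tag{3.9}
$$

Moreover, $S_3$ vanishes outside this ball.

If $t_0\le\tau$, the maximum principle for (3.7) gives

$$
|\log\theta(t_0,\cdot)|\le\log2+C\tau s_0^\gamma\ell_0r_0^{-2}\lesssim1 .
$$

Suppose now that $t_0>\tau$. Introduce the variables

$$
x=X_0+\frac{r_0}{\ell_0}x',\qquad t=t_0+s_0^{-\gamma}\frac{r_0^2}{\ell_0^2}t' .
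$$

By (3.9), equation (3.7) becomes uniformly parabolic with uniformly bounded coefficients on $\{|t'|\le\ell_0,\ |x'|\le4\ell_0\}$. The Krylov–Safonov Harnack inequality [11, Chapter VII] provides a constant $H\ge1$ such that

$$
\theta(t',x')\le H\,\theta(t'+1,x'') \tag{3.10}
$$

whenever $|t'|\le\ell_0/2$, $|x'|,|x''|\le3\ell_0$ and $|x'-x''|\le10$.

For the upper bound, take $t'=0$ in (3.10) and average over $x''$ in a unit ball. By (3.8), this gives $\theta(t_0,\cdot)\lesssim(\ell_0/r_0)^d$ in the well.

For the lower bound, let $J=\lfloor\ell_0/2\rfloor$. At time $t'=-J$, the ball in (2.1) is contained in $\{|x'|\le2\ell_0\}$. By Lemma 3.2 and $r_0^d\le T^{3d}$, it contains a point where

$$
\theta\gtrsim m\,s_0^\gamma r_0^{-d}\gtrsim s_0^\gamma .
$$

This point can be joined to any point of $\{|x'|\le2\ell_0\}$ by $J$ steps of length at most $10$. Applying (3.10) $J$ times gives $\theta(t_0,\cdot)\gtrsim H^{-J}s_0^\gamma$ in the well. Since $J\lesssim\log(1/s_0)$, the lemma follows. ∎

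We fix an integer $N$ with $N\gamma/2\ge\Lambda+2$.

### 3.5. Concentrations and affinities

By (3.3), there is a smooth function $Q\ge|S_3|$, supported in the well, with $Q\lesssim\ell/r^2$. One may take $Q=C\ell r^{-2}\chi(q)$ for a cut-off function $\chi$. Let $\phi\ge0$ be the smooth solution of

$$
(\partial_t-\Delta)\phi=NQ,\qquad\phi(0)=0 .
$$

This is the amount of $A_4$ produced by the pump.

**Lemma 3.4.** *For small $T$, we have $\phi\le\Pi/32$ on $[0,T)\times\overline\Omega$.*

*Proof.* For $\tau\le1$, the Neumann heat kernel of the cube satisfies $G(\tau,x,x')\lesssim(\tau+|x-x'|^2)^{-d/2}$, and its integral in $x'$ equals one.

At time $t-\tau$, the well has radius $2r'$, where $r'=(s+\tau)^3$, and its centre lies on $\{x_1=0\}$. Since $d\ge2$, the integral of $G(\tau,x,\cdot)$ over this well is bounded by a constant times

$$
\min\Big\{1,\Big(\frac{r'^2}{\tau+x_1^2}\Big)^{d/2}\Big\}\lesssim\frac{r'^2}{r'^2+x_1^2+\tau}\lesssim\frac{r'^2}{\rho^6+\tau},
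$$

where $\rho=\rho(t,x)$. Now use Duhamel's formula, together with $\log\frac1{s+\tau}\le\log\frac1\tau$ and $\rho^6+\tau\ge\rho^\gamma\tau^{1-\gamma/6}$. This yields

$$
\phi(t,x)\lesssim N\rho^{-\gamma}\int_0^T\tau^{\gamma/6-1}\log\tfrac1\tau\,d\tau .
$$

The last integral tends to zero as $T\to0$. ∎

We define the remaining concentrations by

$$
c_2=f_2,\qquad c_3=1+w,\qquad c_4=1+\tfrac1{16}\rho^{-\gamma}+\phi,\qquad c_1=f_1-c_3-2c_4 . \tag{3.11}
$$

They do not depend on $\theta^{\rm in}$. Substituting them shows that $1+\sum b_ic_i$ and $\sum a_ib_ic_i$ are the functions in (3.5). By Lemma 3.1, (3.3) and Lemma 3.4,

$$
\tfrac14\Pi\le c_1,c_2\le2\Pi,\qquad1\le c_3,c_4\le\Pi . \tag{3.12}
$$

Next, we prescribe the net rates of the first four reactions:

$$
\sigma_1=\tfrac12\Big(g+\frac{S_2}M\Big),\quad\sigma_2=\tfrac12\Big(g-\frac{S_2}M\Big),\quad\sigma_3=\tfrac12(Q+S_3),\quad\sigma_4=\tfrac12(Q-S_3).
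$$

All four are non-negative, and $\sigma_1,\sigma_2\ge g/4\gtrsim1$. By construction,

$$
\begin{aligned}
(\partial_t-a_2\Delta)c_2&=S_2=M(\sigma_1-\sigma_2),\\
(\partial_t-\Delta)c_3&=S_3=\sigma_3-\sigma_4,\\
(\partial_t-\Delta)c_4&=g+NQ=\sigma_1+\sigma_2+N(\sigma_3+\sigma_4).
\end{aligned}
$$

Lemma 3.1 gives $(\partial_t-\Delta)f_1=-S_2$, and therefore $(\partial_t-\Delta)c_1=-S_2-S_3-2(g+NQ)$. Comparing with (A3), we obtain

$$
\partial_tc_i-a_i\Delta c_i=\sum_{\nu=1}^4\sigma_\nu\,(\beta_i^\nu-\alpha_i^\nu),\qquad i=1,\dots,4 . \tag{3.13}
$$

The next lemma shows that each reaction runs in the direction allowed by the second law.

**Lemma 3.5.** *For small $T$, we have $F_1(z),F_2(z)\ge1$ everywhere, and $F_3(z),F_4(z)\ge1$ in the well.*

*Proof.* By (3.12), $c_1^2/c_4\ge\Pi/16$ and $\frac18\le c_1/c_2\le8$. In $F_1$ and $F_2$, the ratio of the first term to the second is

$$
\frac{c_1^2}{c_4}\Big(\frac{c_1}{c_2}\Big)^{\pm M}\ge\frac{K}{16\cdot8^M}\ge2 .
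$$

In the well, for small $T$, we have $c_1^2/c_4\ge s^{-\gamma/2}$ and $1\le c_1,c_3\le1/s$. By Lemma 3.3, the corresponding ratios for $F_3$ and $F_4$ satisfy

$$
\Big(\frac{c_1^2}{c_4}\Big)^N\Big(\frac{c_1}{\theta c_3}\Big)^{\pm1}\ge s^{-N\gamma/2+\Lambda+1}\ge s^{-1}\ge2 .
$$

In $F_1$, $F_2$ and $F_4$ the second term is at least $1$. In $F_3$ the first term is at least $2$. In each case the difference is therefore at least $1$. ∎

### 3.6. The reaction term

*Proof of Theorem 2.2(i).* It remains to express the rates as smooth functions of the state.

*Step 1: extension of the rates.* Regard $\rho=T-t+\zeta_1^2/8$ as a function of $(t,\zeta)\in\mathbb R^{1+d}$. We claim that each $\sigma_\nu$, written in the variables $(t,\zeta)$, has an extension $\hat\sigma_\nu\in C^\infty(\{\rho>0\})$ with bounded support and

$$
0\le\hat\sigma_\nu\lesssim\rho^{-7}.
$$

Fix $\eta\in C^\infty(\mathbb R;[0,1])$ with $\eta=0$ on $(-\infty,\frac12]$ and $\eta=1$ on $[1,\infty)$.

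For $\nu=1,2$, note that $\partial_1^2=(1-\zeta_1^2)\partial_{\zeta_1}^2-\zeta_1\partial_{\zeta_1}$. Hence $\sigma_\nu$ is a finite sum of terms $\rho^{-\gamma-j}$, $j\le4$, with coefficients polynomial in $(t,\zeta_1)$. This formula extends to $\{\rho>0\}$. We multiply it by a cut-off in $(t,\zeta)$ and by $\eta(\sigma_\nu/\sigma_*)$, where $\sigma_*>0$ is a lower bound for $\sigma_\nu$ on $[0,T)\times\Omega$.

For $\nu=3,4$, the rate is supported in the well, where $\zeta$ is a smooth coordinate and $\rho\sim s$. For small $T$, the formulas defining it remain valid and non-negative for $-T<t<T$. We cut it off for negative times and extend it by zero for $t\ge T$. The result is smooth on $\{\rho>0\}$, because the wells accumulate only on $\{t=T,\ \zeta_1=0\}$. This proves the claim.

*Step 2: the rate coefficients.* For a state $z$ with $c_5>c_6$, set

$$
\hat t=-\tfrac12\log(c_5-c_6),\qquad\hat\zeta_j=e^{\hat t}(c_{6+j}-2),\qquad\hat\rho=\rho(\hat t,\hat\zeta).
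$$

For $\nu=1,\dots,4$, define

$$
k_\nu(z)=\hat\sigma_\nu(\hat t,\hat\zeta)\;\eta\big(4c_1\hat\rho^{\,\gamma}\big)\;\frac{\eta(F_\nu(z))}{F_\nu(z)}
$$

if $c_5>c_6$, $\hat\rho>0$ and $F_\nu>0$, and set $k_\nu=0$ otherwise. Let $k_5\equiv1$.

The function $k_\nu$ vanishes near any state with $c_5\le c_6$, because $\hat\sigma_\nu$ has bounded support. The two factors $\eta$ make it vanish near any state with $\hat\rho\le0$ or $F_\nu\le0$. Hence $k_\nu$ is smooth and non-negative on $[0,\infty)^{1+n}$.

Where $k_\nu\ne0$, we have $1/\hat\rho\le(8c_1)^{1/\gamma}$, and so

$$
0\le k_\nu F_\nu\le\hat\sigma_\nu(\hat t,\hat\zeta)\lesssim c_1^{7/\gamma},\qquad\nu=1,\dots,4 . \tag{3.14}
$$

Thus $R$ is admissible.

*Step 3: verification.* Along $z(t,x)$ we have $(\hat t,\hat\zeta)=(t,\zeta)$ by (3.4). Moreover, $4c_1\rho^\gamma\ge1$ by (3.12), and $F_\nu\ge1$ wherever $\sigma_\nu\ne0$ by Lemma 3.5. Hence $k_\nu F_\nu=\sigma_\nu$ for $\nu\le4$. By (3.4), (3.7) and (3.13), $z$ solves (1.1). Estimate (2.1) is Lemma 3.2. ∎

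## 4. Weak-strong uniqueness

*Proof of Theorem 2.2(ii).* In this section we write $\tilde z$ for the smooth solution just constructed, and $z$ for a generalised solution on $[0,T_1)$, where $T_1<T$. Constants may now depend on both solutions.

*Step 1: the concentrations are regular.* This step uses only condition (a) and the $L^\infty_tL^1_x$ bound.

Let $\chi$ be a smooth cut-off equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. In (a), choose $\xi=c_i\,\chi(\mathfrak m\cdot c/L)$. Since $\mathfrak m\cdot R=0$, we have $D\xi\cdot R=\chi(\mathfrak m\cdot c/L)R_i$. The terms involving $D^2\xi$ are bounded by

$$
C\,1_{\{\mathfrak m\cdot c\ge L\}}\sum_j|\nabla\sqrt{c_j}|^2,
$$

which tends to zero in $L^1$ as $L\to\infty$. Also, $D\xi\to e_i$ boundedly, and $\nabla c\in L^1$. Hence the equation for $c_i$ holds in the usual weak sense whenever $R_i(z)\in L^1$.

This applies to $i\ge5$, for which $R_i$ is linear in $(c_5,c_6)$. Testing with Neumann eigenfunctions shows that these components are given by (3.4). Therefore $(\hat t,\hat\zeta)=(t,\zeta)$ along $z$. By (3.14), $0\le k_\nu F_\nu\le\sigma_\nu(t,x)$ for $\nu\le4$, so $R(z)$ is bounded on $(0,T_1)\times\Omega$.

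Every $c_i$ now solves a heat equation with bounded source and smooth data. Thus $c\in W^{2,1}_p$ for all $p<\infty$. In particular, $\Gamma$, $\nabla\Gamma$ and $\nabla B$ are Hölder continuous, and $\partial_t\Gamma=\Delta B+b\cdot R$.

*Step 2: the temperature is regular.* Regard (1.4) as a linear equation with given coefficients $\Gamma$, $\nabla B$ and $b\cdot R(z)$. It has a solution $\theta'$ with initial value $\theta^{\rm in}$ that belongs to $W^{2,1}_p$ for all $p<\infty$. The function $\Gamma\theta'$ satisfies the identity in (b). Subtracting the two identities gives

$$
\iint(\theta-\theta')\big(\Gamma\partial_t\varphi+\kappa\Delta\varphi-\nabla B\cdot\nabla\varphi\big)=0 .
$$

Since $\theta-\theta'\in L^1$, this extends by approximation to $\varphi\in C^{2,1}$ vanishing near $t=T_1$.

Given $f\in C_c^\infty((0,T_1)\times\Omega)$, Schauder theory provides such a $\varphi$ for which the bracket equals $f$. Hence $\theta=\theta'$. In particular, $\theta$ is bounded.

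*Step 3: Gronwall's argument.* Let $v=c-\tilde c$ and $\vartheta=\theta-\tilde\theta$. The reaction term is Lipschitz continuous in $(\theta,c)$ on bounded sets, and $\tilde\theta$ is smooth. Subtracting the equations, we find

$$
\begin{aligned}
|\partial_tv_i-a_i\Delta v_i|&\le C(|v|+|\vartheta|),\\
\big|\partial_t\vartheta-\tfrac\kappa\Gamma\Delta\vartheta\big|&\le C(|v|+|\vartheta|+|\nabla v|+|\nabla\vartheta|).
\end{aligned}
$$

Multiply by $v_i$ and $\vartheta$, respectively, and integrate by parts. Since $\Gamma$ and $\nabla\Gamma$ are bounded, Young's inequality gives

$$
\frac d{dt}\int_\Omega\big(|v|^2+\vartheta^2\big)\le C\int_\Omega\big(|v|^2+\vartheta^2\big).
$$

Thus $z=\tilde z$. ∎

## 5. Non-existence of global solutions

*Proof of Theorem 2.3.* The given path satisfies $|X'(s)|\le1/s$. It visits every point of the segment

$$
I=\{(0,x_2,0,\dots,0):|x_2|\le1\}
$$

at a sequence of times tending to $T$.

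Suppose that $u(t)\to\mu$ in $\mathcal D'(\Omega)$ as $t\uparrow T$. Then $\mu$ is a finite non-negative measure. By (2.1), $\mu(\{x\})\ge m$ for every $x\in I$, which is impossible. Hence $u(t)$ has no limit.

For $\varphi\in C_c^\infty(\Omega)$ and $t<T$,

$$
\frac d{dt}\int_\Omega u\varphi=\int_\Omega J_0\cdot\nabla\varphi=\int_\Omega\big(\kappa\theta\Delta\varphi-\theta\nabla B\cdot\nabla\varphi\big).
$$

If $J_0$ or $\theta\nabla B$ were integrable on $(0,T)\times\Omega$, this derivative would be integrable, by (3.8). Then $u(t)$ would have a limit. So neither is integrable.

By Theorem 2.2(ii), a generalised solution on $[0,T_1)$ with $T_1\ge T$ would equal $z$ on $[0,T)$. This contradicts the requirement $\theta\nabla B\in L^1$.

By Lemma 6.1 below, a global dissipative renormalised solution would also equal $z$ on $[0,T)$. This contradicts the integrability of its energy flux. ∎

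## 6. Appendix

**Lemma 6.1.** *For the reaction term and data of Theorem 2.2, a global dissipative renormalised solution is a generalised solution on $[0,T_1)$ for every $T_1<T$.*

*Proof.* Energy conservation, the entropy inequality and the bound $h\ge\sum_i\lambda(c_i)-u$ give $z\in L^\infty_tL^1_x$ and $\mathscr P\in L^1$.

Let $\xi\in C_c^\infty([0,\infty)^n)$, and let $\chi$ be as in Section 4. Insert the truncation $\xi(c)\chi(u/L)$ in the renormalised formulation. Where $c\in\operatorname{supp}\xi$, we have

$$
|\nabla c|\lesssim\sqrt{\mathscr P},\qquad|\nabla u|+|J_0|\lesssim u\sqrt{\mathscr P}.
$$

All terms containing a derivative of $\chi$ are therefore bounded by $C(1+\mathscr P)1_{\{u\ge L\}}$, and they vanish as $L\to\infty$. The reaction term is bounded for $c\in\operatorname{supp}\xi$, since $R$ is admissible. Passing to the limit gives condition (a).

Step 1 of Section 4 now shows that $\nabla B$ is bounded on $(0,T_1)\times\Omega$. Hence $\theta\nabla B$ and $\kappa\nabla\theta=-J_0-\theta\nabla B$ are integrable there. Condition (b) follows from the weak energy equation by integration by parts. ∎

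## References

[1] S. R. de Groot and P. Mazur, *Non-Equilibrium Thermodynamics*, North-Holland, 1962.

[2] E. Feireisl, H. Petzeltová and K. Trivisa, Multicomponent reactive flows: global-in-time existence for large data, *Commun. Pure Appl. Anal.* 7 (2008).

[3] J. Fischer, Global existence of renormalized solutions to entropy-dissipating reaction-diffusion systems, *Arch. Ration. Mech. Anal.* 218 (2015).

[4] J. Fischer, Weak-strong uniqueness of solutions to entropy-dissipating reaction-diffusion equations, *Nonlinear Anal.* 159 (2017).

[5] J. Fischer, K. Hopf, M. Kniely and A. Mielke, Global existence analysis of energy-reaction-diffusion systems, *SIAM J. Math. Anal.* 54 (2022).

[7] V. Giovangigli, *Multicomponent Flow Modeling*, Birkhäuser, 1999.

[8] C. Helmer and A. Jüngel, Analysis of Maxwell–Stefan systems for heat conducting fluid mixtures, *Nonlinear Anal. Real World Appl.* 59 (2021).

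[9] K. Hopf, Weak-strong uniqueness for energy-reaction-diffusion systems, *Math. Models Methods Appl. Sci.* 32 (2022).

[10] K. Hopf and B. Q. Tang, Renormalised solutions to reaction-diffusion systems with interface conditions: global existence and weak-strong uniqueness, arXiv:2602.22166.

[11] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[12] A. Mielke, A gradient structure for reaction-diffusion systems and for energy-drift-diffusion systems, *Nonlinearity* 24 (2011).

[13] A. Mielke and M. Mittnenzweig, Convergence to equilibrium in energy-reaction-diffusion systems using vector-valued functional inequalities, *J. Nonlinear Sci.* 28 (2018).

[14] M. Pierre and D. Schmitt, Blowup in reaction-diffusion systems with dissipation of mass, *SIAM J. Math. Anal.* 28 (1997).

[15] M. Pierre and D. Schmitt, Examples of finite time blow up in mass dissipative reaction-diffusion systems with superquadratic growth, *Discrete Contin. Dyn. Syst.* 43 (2023).

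[16] J. Stará and O. John, Some (new) counterexamples of parabolic systems, *Comment. Math. Univ. Carolin.* 36 (1995).
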